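\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Br}{\operatorname{Braid}}
\newcommand{\re}{\operatorname{Re}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{topic}[theorem]{}

\begin{document}

\noindent{\bf\large An extremal characterization of the diagrams of unitary reflection groups}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small Abstract: Brou\'e, Malle and Rouquier asked how the diagrams of unitary reflection groups can be characterized. Basak proposed to use the mirrors closest to a ``Weyl vector''. He found by computer that his vector works for twelve non-real groups, and that it fails for others. We define a Weyl vector as the center of a smallest ball in projective space such that the mirrors meeting the ball generate the group. For every irreducible unitary reflection group of rank at least two, we prove that this vector is unique up to symmetry and that the mirrors closest to it form a generating set of the least possible size. They give Coxeter-like presentations of the group and of its braid group, which we determine in all cases.

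\medskip
\noindent{\it Keywords: Unitary reflection group, braid group, Weyl vector, simple root.}\\
{\it Mathematics subject classification:} 20F55, 20F36, 20F05, 51F15.}

\section{Introduction}

\begin{topic}{\bf Background:}
Let $V$ be a positive definite hermitian space of dimension $n\ge2$, and let $G$ be a finite irreducible subgroup of $U(V)$ generated by complex reflections. Let $X$ be the complement of the mirrors and $\Br(G)=\pi_1(X/G)$. The least number $k$ of reflections that generate $G$ is $n$ or $n+1$. If $k=n$, then $G$ is called {\it well generated}. The groups $G$ and $\Br(G)$ have presentations on $k$ generators, encoded by diagrams. The diagrams were chosen one group at a time, and Brou\'e, Malle and Rouquier \cite{BMR} asked for a characterization of them.

The simple mirrors of a Weyl group are those closest to the Weyl vector. Basak \cite{Ba} attached to any $G$ a map $\alpha$ from $X$ to $V$, proved that it has a fixed point, and looked at the $k$ mirrors closest to a suitable fixed point. His computer experiments indicate that these mirrors generate $G$ for the twelve primitive groups defined over imaginary quadratic fields. For the diagrams so obtained, he established presentations of the braid groups. He reports that the method fails for the other primitive non-real groups and for the non-real imprimitive groups.

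We keep his idea of closest mirrors and change the definition of the vector. The {\it distinguished reflection} of a mirror is the generator of its pointwise stabilizer with determinant $e^{2\pi i/o}$, where $o$ is the order of that stabilizer. A set of mirrors {\it generates} the group generated by its distinguished reflections.
\end{topic}

\begin{definition}\label{def}
Among the closed Fubini--Study balls in $\PP(V)$ such that the mirrors meeting the ball generate $G$, take one of least radius. A vector representing its center is a {\it Weyl vector} of $G$. The mirrors meeting the ball are the {\it simple mirrors}.
\end{definition}

\begin{theorem}\label{main}
Let $G$ be any irreducible unitary reflection group of rank $n\ge2$.

(a) The Weyl vector $w$ is unique up to scalars and up to unitary or antiunitary maps normalizing $G$.

(b) There are exactly $k$ simple mirrors. They are equidistant from $w$, and all other mirrors are farther away.

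(c) Their distinguished reflections lift to braid reflections that generate $\Br(G)$, with the defining relations of Table \ref{tab}, possibly all read backwards. Adding the orders of the reflections gives a presentation of $G$.

(d) Suppose that $G$ is well generated and is not $G(m,1,n)$ with $m\ge3$. Then the same balls are obtained if ``generate $G$'' in \ref{def} is replaced by ``have no common point in $\PP(V)$''.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|p{6.3cm}|p{8.7cm}|}
\hline
$G$ & relations\\ \hline
real groups and Shephard groups & those of Coxeter's diagram\\ \hline
$G(de,e,n)$ with $d,e\ge2$; $G(3,3,n)$; $G_7$, $G_{11}$, $G_{12}$, $G_{13}$, $G_{15}$, $G_{19}$, $G_{22}$, $G_{31}$ & those of the diagram in \cite{BMR}\\ \hline
$G_{24}$, $G_{27}$ & the presentation in \cite{BM} whose braid relations have lengths $3,3,4$\\ \hline
$G_{33}$, $G_{34}$ & those of the diagram in \cite{BM}, a triangle with two arms\\ \hline
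$G_{29}$ & Artin relations of a triangle $a,b,c$ with a fourth node joined to $a$, and $abcabcab=bcabcabc$\\ \hline
$G(e,e,n)$ with $e\ge4$, $n\ge3$ & Artin relations of an $n$-gon $(a_j)_{j\in\ZZ/n}$, and equality of the $n$ words $a_ja_{j+1}a_{j+2}\cdots$ of length $e(n-1)$\\ \hline
\end{tabular}
\medskip
\caption{The diagrams formed by the simple mirrors.}\label{tab}
\end{table}

\begin{topic}{\bf Comparison with earlier work:}
Definition \ref{def} mentions neither $k$, nor a lattice, nor a field of definition. For a simply laced Weyl group it returns the classical Weyl vector, although the competing vectors are complex. For $G(m,1,n)$ it returns the vector $\rho^{(n)}$ of \cite{Ba}. Basak noticed that this vector works for the imprimitive groups, but his algorithm does not produce it in the non-real cases.

Allcock suggested maximizing the distance to the mirrors (see \cite[3.11]{Ba}). That cannot work in general. For $G_9$ the maximum is attained at a point of type $Q$ in the notation of \ref{rank2}, and the three closest mirrors generate only $G_{12}$.

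Suppose all reflections have order two. Then the theorem says that the simple systems are the generating sets of reflections with the smallest Kazhdan constant in the representation $V$. For the standard generators of a Coxeter group, this constant was computed by Bacher and de la Harpe \cite{BH} in type $A$ and by Kassabov \cite{Ka} in general. The triangles with arms, and the use of their Gram determinants, go back to Shephard and Coxeter \cite{Co}. Presentations of $G(e,e,n)$ and its braid group that involve cycles occur in \cite{Sh,FM}. The long relations in the last two rows of the table are deflation relations in the sense of \cite{Ba}.
\end{topic}

\begin{topic}{\bf Limits of the result:}
The definition is uniform, but the proof uses the Shephard--Todd classification. It needs no computer search. We prove nothing about the fixed points of Basak's map, and for several groups our diagrams differ from his. We also do not claim that the lifts in (c) can always be taken to be the straight meridians of Allcock and Basak \cite{AB}.
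\end{topic}

\begin{topic}{\bf Conventions and quoted results:}\label{quoted}
Hermitian forms are linear in the second variable, and $\omega=e^{2\pi i/3}$. A {\it root} is a normal vector to a mirror, of a fixed norm $\ip rr=\nu$, taken up to a phase. Unless stated otherwise, $\nu=2$. We do not distinguish a mirror from its root. For the classification and the root systems see \cite{LT} and \cite[Appendix A]{Ba}.

The group $\Br(G)$ is generated by the braid reflections, and $G$ is its quotient by their $o$-th powers \cite[2.17, 2.18]{BMR}. It has a generating set of braid reflections with the defining relations given in \cite{BMR}, or in \cite{BM} for $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$. See \cite[2.27]{BMR}, which incorporates work of Brieskorn, Bannai and Orlik--Solomon, and \cite{BM,Be}. We call the roots of these generators a {\it standard set}. For $G_{24}$, $G_{27}$ and $G_{29}$ we use the presentations named in Table \ref{tab}. The one for $G_{29}$ is derived in \ref{b29}, independently of the earlier sections.
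\end{topic}

\section{The extremal problem}

\begin{topic}{\bf Reformulation:}
The distance from $w$ to $r^\perp$ is $\arcsin(\abs{\ip rw}/\abs r\abs w)$. Put
\[
S(w)=\{r:\abs{\ip rw}\le1\}.
\]
Suitably scaled, the Weyl vectors are the longest $w$ for which $S(w)$ generates $G$. They exist by compactness.

For a set $\Delta$ of roots, let $N(\Delta)$ be the maximum of $\abs w^2$ over the vectors $w$ in the span of $\Delta$ with $\Delta\subseteq S(w)$. A {\it basis} is a set of $n$ independent roots. Let $L(G)$ be the maximum of $N(\Delta)$ over all bases, and call a basis {\it extremal} if it attains this maximum. The number $L$ makes sense for reducible groups and is additive over the irreducible factors. If an independent set $\Delta$ generates $G'$, then $N(\Delta)\le L(G')$.
\end{topic}

\begin{lemma}\label{exact}
Let $\Delta$ be an extremal basis and let $w$ attain $N(\Delta)$. Then $S(w)=\Delta$, and $\abs{\ip rw}=1$ for all $r\in\Delta$. Hence, if every extremal basis generates $G$, the Weyl vectors are exactly these $w$, and (b) and (d) hold.
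\end{lemma}

\begin{proof}
Every root of $S(w)$ lies in a basis contained in $S(w)$, and $w$ is a maximizer for each such basis. By strict convexity, $\abs{\ip rw}=1$ on $S(w)$. Choose the phases so that $\ip rw=1$.

Let $\{r_j\}\subseteq S(w)$ be a basis, with dual basis $\{\varpi_j\}$, so that $w=\sum\varpi_j$. Changing the phase of $\varpi_j$ in this sum cannot lengthen $w$. So $\ip{\varpi_j}{w-\varpi_j}\ge0$, and $w=\sum c_jr_j$ with $c_j=\ip{\varpi_j}w>0$.

Let $r=\sum a_jr_j$ be another root in $S(w)$. Then $\sum a_j=1$. If $a_i\ne0$, we may exchange $r_i$ for $r$. The coefficient $c_i/a_i$ of $r$ in $w$ is then positive, so $a_i>0$. Thus $r$ is a proper convex combination of vectors of its own length, which is impossible.
\end{proof}

\begin{topic}{\bf Graphs and determinants:}
Let $\Delta=\{r_1,\dots,r_n\}$ be independent, with Gram matrix $\Gamma=(g_{ij})$, determinant $D=D(\Delta)$ and adjugate $A$. Put $d_i=D(\Delta-r_i)$ and $d_{ij}=D(\Delta-r_i-r_j)$. With $x_i=\ip{r_i}w$ we have $\abs w^2=x^*Ax/D$.

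The {\it graph} of $\Delta$ joins non-orthogonal roots. For $\nu=2$, an edge is {\it simple} if $\abs{g_{ij}}=1$. The {\it holonomy} of a cycle is the product of the numbers $-g_{ij}$ along it. The moduli $\abs{g_{ij}}$ and the holonomies of the chordless cycles determine $\Gamma$ up to phases. We call $\Delta$ {\it real} if all holonomies are real. Reflections of order two in a real set generate a real group.

If $\Delta-u$ is the union of two mutually orthogonal sets $C_1$ and $C_2$, then
\begin{equation}\label{cut}
D(\Delta)=D(C_1+u)D(C_2)+D(C_1)D(C_2+u)-\nu D(C_1)D(C_2).
\end{equation}
\end{topic}

\begin{lemma}\label{bounds}
One has $\abs{A_{ij}}^2=d_id_j-Dd_{ij}$ for $i\ne j$, and
\begin{align}
N(\Delta)&\le\frac1D\sum_{i,j}\abs{A_{ij}}\le\frac1D\Bigl(\sum_i\sqrt{d_i}\Bigr)^2,\label{sq}\\
N(\Delta)&\le\frac n{\lambda_{\min}(\Gamma)}\le\frac nD\sum_id_i-\frac{(n-1)^2}\nu.\label{tr}
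\end{align}
If the graph is a tree, the first inequality in \eqref{sq} is an equality, and the maximizer is unique up to a phase.
\end{lemma}

\begin{proof}
The first statement is Jacobi's identity, and it gives \eqref{sq}. For \eqref{tr}, the reciprocals of the eigenvalues of $\Gamma$ have sum $\sum d_i/D$. The $n-1$ largest eigenvalues have sum at most $n\nu$, so their reciprocals have sum at least $(n-1)^2/n\nu$. For a tree we may assume $g_{ij}\le0$ for $i\ne j$, and then all $A_{ij}$ are positive.
\end{proof}

Let $\nu=2$. We write $[\ell_1\,\ell_2\,\ell_3]$ for a triangle $r_1,r_2,r_3$ with a chain of $\ell_i-1$ further roots attached at $r_i$, the edges outside the triangle being simple.

\begin{lemma}\label{arms}
Let the triangle have holonomy $h$. Let $\Gamma'$ be its Gram matrix with the diagonal replaced by $\delta_i=1+1/\ell_i$. Then
\[
N([\ell_1\,\ell_2\,\ell_3])=\sum_i\frac{\ell_i^3-\ell_i}{12}+\max\Bigl\{y^*\Gamma'^{-1}y:\abs{y_i}=\frac{\ell_i+1}2\Bigr\}.
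\]
For $\{i,j,l\}=\{1,2,3\}$, the entry $(i,j)$ of the adjugate of $\Gamma'$ has modulus $\abs{g_{ij}p_l}$, where $p_l=\delta_l+\bar h/\abs{g_{ij}}^2$. Let $\phi=\arg(hp_1p_2p_3)$. If $\abs\phi<\pi/2$, the maximizer is unique up to a phase.
\end{lemma}

\begin{proof}
Normalize the inner products along the chains to be $-1$. Taking the Schur complement of the chains writes $\abs w^2$ as $y^*\Gamma'^{-1}y$ plus one term for each chain. Here $y_i$ is a combination of the $x_j$ on the $i$-th arm, with positive weights of sum $(\ell_i+1)/2$. By convexity $\abs{y_i}$ should be as large as possible. This means that the $x_j$ on the arm are equal and of modulus one, which also maximizes the term of the chain. The formula follows.

The adjugate is computed directly. It remains to maximize $\sum c_l\cos\theta_l$, with constants $c_l>0$, subject to $\sum\theta_l\equiv\phi\pmod{2\pi}$. Putting all of $\phi$ on the smallest $c_l$ loses less than $\min c_l$ from $\sum c_l$. So at a maximum all $\abs{\theta_l}<\pi/2$, and $\sum\theta_l=\phi$. On this convex set the function is strictly concave.
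\end{proof}

\section{Real groups and groups of rank two}

\begin{proposition}\label{real}
Let $W$ be a real reflection group with simple roots $\alpha_i$, all of norm $2$. Let $\varpi_i$ be the dual basis and $\rho=\sum\varpi_i$. Then $L(W)=\abs\rho^2$. If $W$ is irreducible, the maximizers are the vectors $e^{i\theta}g\rho$ with $g\in W$, and the extremal bases are the simple systems.
\end{proposition}

\begin{proof}
The union of the chambers containing $\varpi_i$ is bounded by translates of $\alpha_i^\perp$ under the stabilizer of $\varpi_i$. So $\alpha_i^\perp$ is a closest mirror to $\varpi_i$ among those not containing it. Hence every nonzero coefficient of a positive root is at least $1$.

Let $u$ be real with $S(u)$ spanning, and let $u^+$ be the dominant vector in its orbit. Each $\alpha_j$ occurs in some root of $S(u^+)$, so $0\le\ip{\alpha_j}{u^+}\le1$. Since $\ip{\varpi_i}{\varpi_j}\ge0$, we get
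\begin{equation}\label{dom}
\ip{\varpi_i}u\le\ip{\varpi_i}{u^+}\le\ip{\varpi_i}\rho.
\end{equation}

Now let $w$ be complex, with $S(w)$ containing a basis. Applying an element of $W$, we may assume that $n-1$ roots of this basis are orthogonal to some $\varpi_i$. By induction on the rank, applied to the stabilizer of $\varpi_i$, the projection of $w$ to $\varpi_i^\perp$ is no longer than that of $\rho$. Multiply $w$ by a phase so that $\ip{\varpi_i}w\ge0$, and apply \eqref{dom} to $u=\re w$. This bounds the remaining component, so $\abs w\le\abs\rho$.

If $W$ is irreducible, all $\ip{\varpi_i}{\varpi_j}$ are positive. Equality then forces $u^+=\rho$, and hence $w=u$. The last assertion follows from Lemma \ref{exact}.
\end{proof}

We shall use the values $L(A_j)=j(j+1)(j+2)/12$, $L(D_j)=j(j-1)(2j-1)/6$, $L(E_6)=78$, $L(B_3)<11$ and $L(B_4)<25$.

\begin{topic}{\bf The groups $G_4,\dots,G_{22}$:}\label{rank2}
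Identify $\PP(V)$ with the unit sphere. Mirrors are points and balls are caps. The image of $G$ is the rotation group of a tessellation by triangles $PQR$ with angles $\pi/2$, $\pi/3$, $\pi/q$, where $q=3,4,5$. The mirrors are all the vertices of one, two or three of the types $P,Q,R$. A generating set contains a mirror of each type that occurs, since each orbit of mirrors is detected by a linear character. It has at least two elements. For $G_{12}$, $G_{13}$, $G_{22}$ it has at least three, since two involutions generate a dihedral group.

We find the smallest caps satisfying these conditions. In \ref{b2} we show that the mirrors they contain do generate $G$. For a point $x$ of a closed triangle, each vertex is a closest point to $x$ among those of its type. It is the only one if it is fixed by the stabilizer of $x$ in the symmetry group of the tessellation.

\smallskip
{\it Three types} ($G_7,G_{11},G_{15},G_{19}$). The cap contains the vertices of a triangle containing its center. Each angle of the triangle is less than the sum of the other two. So the smallest cap is the circumscribed one, its center is interior, and it contains no other vertex.

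{\it Two types} ($G_5,G_6,G_9,G_{10},G_{14},G_{17},G_{18},G_{21}$). In the same way, the smallest cap has a side of a triangle as diameter, and contains two mirrors.

{\it Type $Q$ or type $R$ only} ($G_4,G_8,G_{16},G_{20}$). The mirrors are the vertices of a regular polyhedron. The smallest cap has an edge as diameter, and is centered at a point of type $P$.

{\it Type $P$ only} ($G_{12},G_{22}$). The mirrors are the vertices of a cuboctahedron or an icosidodecahedron. Of three points in a cap, two subtend an angle of at most $2\pi/3$ at the center. So the smallest cap is circumscribed about a triangular face, and is centered at a point of type $Q$.

{\it The group $G_{13}$.} The mirrors lie in the directions $\pm e_j$ and $\pm e_j\pm e_l$. A cap of radius less than $45^\circ$ that satisfies the conditions contains, up to symmetry, exactly $e_1$, $e_1+e_2$, $e_1+e_3$. The smallest such cap is the circumscribed one, of radius about $30.4^\circ$.

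\smallskip
The symmetries of the tessellation that preserve the types come from maps normalizing $G$. This gives (a) and (b). For (d), only the case of two types needs checking. For $q=3,4,5$ the sides $(PQ,PR,QR)$ are about $(54.7,54.7,70.5)$, $(35.3,45,54.7)$ and $(20.9,31.7,37.4)$ degrees. The least distance between two points of type $P$ is $90$, $60$, $36$ degrees respectively. For the types $Q$ and $R$ it is $2PQ$ and $2PR$. So the closest two mirrors always have different types.
\end{topic}

\section{The imprimitive groups}

\begin{topic}{\bf Coordinate graphs:}
Let $\zeta=e^{2\pi i/m}$ and $w=(x_1,\dots,x_n)$. We describe a root $r$ by the linear form $\ip rw$. The roots of $G(m,p,n)$ are the forms $x_j-\zeta^cx_l$ and, if $p<m$, the {\it diagonal} forms $\sqrt2x_j$. The former are the edges of a multigraph on the coordinates. A cycle in it has a {\it twist} $e^{i\theta}$, the product of the factors $\zeta^c$ along it. Cycles of length $2$ are allowed.

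Suppose a cycle of length $\ell$ lies in $S(w)$ and has twist $e^{i\theta}\neq1$, with $\abs\theta\le\pi$. For each coordinate on the cycle, the triangle inequality gives
\begin{equation}\label{loop}
2\abs{x_j}\sin(\pi/m)\le\abs{x_j}\abs{1-e^{i\theta}}\le\ell.
\end{equation}
If $\ell=2$, one of the two edges has an angular discrepancy of at least $\pi/m$. So
\begin{equation}\label{double}
(\abs{x_j}-\abs{x_l})^2+4\abs{x_j}\abs{x_l}\sin^2(\pi/2m)\le1.
\end{equation}
\end{topic}

\begin{proposition}\label{gmp}
Let $G=G(m,p,n)$ with $p<m$. The Weyl vector is unique up to scalars and $G(m,1,n)$. Its simple roots form a standard set, and (b) holds.
\end{proposition}

\begin{proof}
Suppose $S(w)$ generates $G$. Then it contains a diagonal root and its coordinate graph is connected. Order the coordinates so that the numbers $a_j=\abs{x_j}$ increase, and put $\lambda_j=j-1+1/\sqrt2$. Then $\eta_j=\lambda_j-a_j$ is nonnegative and nondecreasing in $j$. If $p=1$, the optimum is $w=(\lambda_j)$. Here $S(w)$ consists of $\sqrt2x_1$ and the forms $x_{j+1}-x_j$, and we are done.

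Let $p>1$, so that $m\ge4$. Now $S(w)$ also contains a cycle with nontrivial twist, since otherwise it generates a conjugate of $G(m/p,1,n)$. Put
\[
b=\tfrac1{\sqrt2}\cos\tfrac\pi m+\sqrt{1-\tfrac12\sin^2\tfrac\pi m},\qquad \delta=\lambda_2-b.
\]
The number $b$ is the largest value of $\abs{x_l}$ allowed by \eqref{double} when $\abs{x_j}\le1/\sqrt2$, and
\[
\delta(2-\delta)=2\sqrt2\,b\sin^2(\pi/2m).
\]
As a function of $\sin(\pi/m)$, the number $\delta$ is convex and vanishes at $0$. Evaluating at $m=4$ gives $\delta\le\frac12\sin(\pi/m)$ and $\delta<0.35$.

The standard set $\sqrt2x_1$, $x_1-x_2$, $x_1-\zeta x_2$, $x_{j+1}-x_j$ $(j\ge2)$ lies in $S(w^*)$ for
\[
w^*=(e^{i\pi/m}/\sqrt2,\ b,\ b+1,\ \dots,\ b+n-2).
\]
If $a_2\le b$, each $a_j$ is at most the modulus of the $j$-th coordinate of $w^*$. In the case of equality, only consecutive coordinates can be joined, and only the first two can be joined twice. Then $w$ is equivalent to $w^*$, and $S(w)$ is the standard set, with equality in all $n+1$ constraints.

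It remains to show that $a_2>b$ implies $\abs w<\abs{w^*}$. Take a cycle with nontrivial twist, of length $\ell$, with smallest index $j$ and largest index $q$. We claim that
\begin{equation}\label{claim}
\eta_q\ge\delta a_q.
\end{equation}
If $q-j\ge2$, then by \eqref{loop},
\[
\eta_q\ge(q-j)-(a_q-a_j)\ge\max(2,\ell-1)-\lfloor\ell/2\rfloor\ge\ell/4\ge\delta a_q.
\]
If $q=j+1$, then $\ell=2$. Also $j\ge2$, because $a_2>b$. Put $s=\eta_q-\eta_j$. By \eqref{double},
\[
2s\ge s(2-s)\ge4a_qb\sin^2(\pi/2m)=\sqrt2\,(2-\delta)\delta a_q\ge2\delta a_q.
\]
This proves \eqref{claim}.

Since $a_q>1$, we have $\eta_j>\delta$ for all $j\ge q$. So the coordinates after the $q$-th are smaller than those of $w^*$. For the first $q$ coordinates, \eqref{claim} gives $a_q\le\lambda_q/(1+\delta)$, and therefore
\[
\sum_{j\le q}(\lambda_j^2-a_j^2)\ge1.28\,\delta\lambda_q^2>\delta(\lambda_q^2+\lambda_q-1.2)>2\delta\sum_{j=2}^q\lambda_j.
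\]
The last expression exceeds the corresponding sum for $w^*$.
\end{proof}

\begin{proposition}\label{gmm}
Let $G=G(m,m,n)$ with $m,n\ge3$. For $m\ge4$, the coordinate graph of an extremal basis is an $n$-cycle with twist $\zeta^{\pm1}$. For $m=3$, an extremal basis is $[1\ 1\ n{-}2]$, with simple edges and holonomy $\omega^{\pm1}$. In both cases it generates $G$, and its maximizer is unique up to a phase.
\end{proposition}

\begin{proof}
Each component of the coordinate graph of a basis contains exactly one cycle, with nontrivial twist. Let $M$ be the largest modulus of a coordinate on any of these cycles. Let it occur on a cycle of length $\ell$, and put $p=n-\ell$. The other coordinates contribute at most $\sum_{j=1}^p(M+j)^2$ to $\abs w^2$. This bound is attained exactly by a path attached to that cycle. So an extremal basis is a cycle with one path attached.

On a cycle with twist $e^{i\theta}$, the hermitian form $\sum\abs{\ip rw}^2$ has least eigenvalue $4\sin^2(\theta/2\ell)$. This eigenvalue is simple if $\abs\theta<\pi$. Put
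\[
R_\ell=\frac1{2\sin(\pi/m\ell)},\qquad\sigma=\frac1{2\sin(\pi/m)},\qquad\kappa=\frac m{2\pi}.
\]
Then $\kappa^2\ell^2\le R_\ell^2\le\kappa^2\ell^2+0.1$, and \eqref{loop} gives
\begin{equation}\label{lolli}
\abs w^2\le\ell R_\ell^2+\sum_{j=1}^p(\sigma\ell+j)^2.
\end{equation}
For $\ell=n$, equality holds exactly when $\abs\theta=2\pi/m$ and $w$ is equivalent to $(R_ne^{2\pi ij/mn})_j$.

Let $m\ge4$ and $p\ge1$. We have $\sigma^2\le1.24\kappa^2$, $\sigma\le1.75\kappa^2$ and $1\le2.47\kappa^2$. Hence $\kappa^2n^3$ exceeds the right side of \eqref{lolli} by at least
\[
\kappa^2p\,(1.76\ell^2-2\ell-0.42+1.25\ell p-1.24p+0.17p^2),
\]
which is positive for $\ell\ge2$. So the $n$-cycle is the only extremal shape.

Let $m=3$. A $2$-cycle with a path attached is $[1\ 1\ n{-}2]$. It admits a vector of norm
\[
K_n=\tfrac13+\sum_{j=0}^{n-2}(j+2/\sqrt3)^2.
\]
For $\ell\ge4$ we have $\ell R_\ell^2\le0.228\ell^3+0.1\ell<K_\ell$, by induction from $K_4>16.2$. Also $\sigma\ell<\ell-2+2/\sqrt3$ for $\ell\ge3$. So the right side of \eqref{lolli} is less than $K_n$ for $\ell\ge4$. The same holds for $\ell=3$ and $n\ge4$, because $3R_3^2+(\sqrt3+1)^2<14<K_4$. For $n=3$, the $3$-cycle is again the triangle $[1\,1\,1]$. Lemma \ref{arms} applies with $\abs\phi\le\pi/6$ and gives uniqueness.
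\end{proof}

In particular, $L(G(3,3,j))<6.7,\ 16.7,\ 34,\ 61$ for $j=3,4,5,6$. Also $L(G(4,4,3))<12$ and $L(G(4,4,4))<27$.

\section{The remaining well generated groups}

\begin{proposition}\label{prim}
For $G_{24}$, $G_{25}$, $G_{26}$, $G_{27}$, $G_{29}$, $G_{32}$, $G_{33}$ and $G_{34}$, every extremal basis has the Gram matrix of a standard set, up to phases and complex conjugation. It generates $G$, and its maximizer is unique up to a phase.
\end{proposition}

The proof occupies this section. In each case we compute $N$ for the standard set, and show that all other bases give less.

\begin{topic}{\bf The groups $G_{25}$, $G_{32}$, $G_{26}$:}
The standard sets are chains, so Lemma \ref{bounds} gives $N$ and the uniqueness of the maximizer.

For $G_{25}$ and $G_{32}$, take $\nu=3$. By \cite[Theorem 2.4]{Ba}, a connected independent set of $1,2,3,4$ roots has determinant $3,6,9,9$ respectively. The chains of length $2,3,4$ have $N=1.57\ldots$, $5.30\ldots$, $19.23\ldots$. A triangle has $N<4.7$ by \eqref{tr}. On four vertices, the star is degenerate. Any other connected graph except the chain has at most one cut vertex, so $\sum d_i\le45$ and $N\le17$. Disconnected bases are excluded by additivity.

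For $G_{26}$, take $\nu=1$. The nonzero values of $\abs{g_{ij}}^2$ are $\frac13,\frac12,\frac14$ for reflections of orders $(3,3)$, $(2,3)$, $(2,2)$ respectively. The standard chain has $D=\frac16$ and $N>33.3$. A basis with all orders equal lies in $G_{25}$ or $G(3,3,3)$, and has $N<16$.

In the integral form of \cite[Table 1]{Ba}, the norm of a root is the order of its reflection, and all inner products with a root of norm $3$ are divisible by $\sqrt{-3}$. So $D\ge\frac14$ for the orders $(2,2,3)$, and $D\ge\frac16$ for the orders $(2,3,3)$. In the first case $\sum d_i\le\frac{11}4$, and \eqref{tr} gives $N\le29$. In the second case a triangle has $\sum d_i=\frac53$ and $N\le26$. Apart from the standard chain, the remaining bases have $D\ge\frac12$ and $N\le14$.
\end{topic}

\begin{topic}{\bf The standard sets of the other five groups:}\label{values}
From now on $\nu=2$ and all reflections have order two. If a product of two reflections has order $m$, then $\abs{g_{ij}}^2=4\cos^2(c\pi/m)$ with $c$ prime to $m$. The largest such $m$ is $4,5,4,4,3,3$ in $G_{24},G_{27},G_{29},G_{31},G_{33},G_{34}$ respectively \cite[Ch.~7]{LT}. Taking traces of products of reflections shows that the numbers $\abs{g_{ij}}^2$, and the holonomies of triangles, are integers of the field of definition.

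For $G_{24}$ and $G_{27}$, the standard set is a triangle with $\abs{g_{ij}}^2=1,1,2$. So $D=-2\re h$ and $\abs h^2=2$. For $G_{24}$ the field is $\QQ(\sqrt{-7})$, and this forces $D=1$.

For $G_{27}$, the product $stu$ of the braid generators has a central fifth power \cite{BM}. Comparing lengths and using the description of the center, $stu$ is a $30$-th root of the full twist, so its image $c$ in $G$ is a Coxeter element \cite[\S12]{Be}. The exponents are $5,11,29$. With $\tau=(1+\sqrt5)/2$, we get
\[
D=\abs{\det(1-c)}=8\sin\tfrac{5\pi}{30}\sin\tfrac{11\pi}{30}\sin\tfrac{29\pi}{30}=\tau^{-2}.
\]

For the other three groups, all edges are simple and the holonomy $h$ is a non-real root of unity. It is not $-\omega^{\pm1}$, since the triangle would then generate $G(6,6,3)$, which contains products of order six.

Lemma \ref{arms} now gives the following values. The lower bound comes from taking two of the angles $\theta_l$ to be zero.
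\[
\begin{array}{c|c|c|c|c|c}
G&\text{standard set}&2\re h&\sum\abs{A_{ij}}/D&\abs\phi<&N>\\ \hline
G_{24}&[1\,1\,1]&-1&21.29\ldots&7.2^\circ&21\\
G_{27}&[1\,1\,1]&-\tau^{-2}&59.93\ldots&2.1^\circ&59\\
G_{29}&[1\,1\,2]&0&56.04\ldots&3.2^\circ&56\\
G_{33}&[1\,2\,2]&-1&52.96\ldots&8.3^\circ&52.8\\
G_{34}&[1\,2\,3]&-1&194.73\ldots&3.1^\circ&194
\end{array}
\]
In each case the maximizer is unique up to a phase.
\end{topic}

\begin{topic}{\bf The groups $G_{24}$ and $G_{27}$:}
Let $\alpha,\beta,\gamma$ be the three numbers $\abs{g_{ij}}^2$ of a basis. Then
\[
D=8-2(\alpha+\beta+\gamma)-2\re h,\qquad\abs h^2=\alpha\beta\gamma,\qquad\sum d_i=12-\alpha-\beta-\gamma.
\]
By \eqref{tr}, $N\le3\sum d_i/D-2$.

For $G_{24}$, if $D\ge2$ then $N\le16$. If $D=1$, then $h\ne0$. Also $(\alpha,\beta,\gamma)\ne(1,1,1)$, since otherwise $h=\pm1$ and $D$ is even. So either the basis is standard, or $\sum d_i\le7$ and $N\le19$.

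For $G_{27}$, the possible values of $\alpha,\beta,\gamma$ are $0,1,2,\tau^{\pm2}$. If $D\ge0.7$, then $N<50$. Suppose $D<0.7$. Then the graph is connected. The Galois conjugate $D'$ of $D\in\ZZ[\tau]$ is the determinant of the conjugate Gram matrix, so $0<D'\le8$. This leaves $D=\tau^{-2}$ and $D=\tau^{-4}$.

In the conjugate basis, let $d'$ be the determinant of a joined pair. The third root is joined to one of these two, so
\[
D'\le d'(2-\tau^{-2}/2)<1.81d'.
\]
Since $d'\le4-\tau^{-2}$, we get $D'<\tau^4$. So $D=\tau^{-2}$. None of $\alpha,\beta,\gamma$ is $\tau^{-2}$, since that would give $d'=4-\tau^2$ and $D'<\tau^2$. None is $0$, since $D$ is not divisible by $2$. They are not all $1$, since $h$ would be a primitive tenth root of unity, which is not in $\QQ(\omega,\sqrt5)$. So either the basis is standard, or $\sum d_i\le10-\tau^2$ and $N<56$.
\end{topic}

\begin{topic}{\bf Subgroups of $G_{31}$ and $G_{34}$:}\label{sub}
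We regard $G_{29}$ and $G_{33}$ as subgroups of $G_{31}$ and $G_{34}$. Take the roots in the usual lattices over $\ZZ[i]$ and $\ZZ[\omega]$ respectively. An independent set of roots spans the same lattice as all the roots of the group it generates. So its determinant depends only on that group. The classification gives the following possibilities for the group generated by a connected independent set, with the determinants in brackets:
\begin{align*}
\text{in }G_{31}&:\ A_j\,(j+1),\ D_4\,(4),\ B_j\,(2),\ G(4,4,j)\,(2),\ F_4\,(1),\ G_{29}\,(1);\\
\text{in }G_{34}&:\ A_j\,(j+1),\ D_j\,(4),\ E_6\,(3),\ G(3,3,j)\,(3),\ G_{33}\,(2),\ G_{34}\,(1).
\end{align*}
An independent chordless cycle with simple edges generates a group $G(m,m,j)$. By the preceding sections, a basis in $G_{31}$ has $N<27$ unless it generates $F_4$ or $G_{29}$.
\end{topic}

\begin{lemma}\label{l29}
Let $\Delta$ be a basis generating $G_{29}$, with $N(\Delta)\ge40$. Then its graph is a triangle with a pendant vertex. Either $\Delta$ is standard or $N(\Delta)<52$.
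\end{lemma}

\begin{proof}
Here $D=1$ and $\Delta$ is not real. Suppose there is no cut vertex. Then each $d_i$ is $2$ or $4$. If $d_i=4$, then $\Delta-r_i$ generates $A_3$, so it is real and has simple edges.

If at most one $d_i$ is $4$, then \eqref{sq} gives $N\le(2+3\sqrt2)^2<39$. If exactly two are $4$, Lemma \ref{bounds} gives
\[
N\le12+2(\sqrt{13}+4\sqrt5+\sqrt2)<40.
\]
If at least three are $4$, all edges are simple and at most one triangle is non-real. In a complete graph on four vertices, the holonomies of three triangles determine the fourth. So $\Delta$ is a chordless square, or a non-real triangle and a real triangle sharing an edge. Both generate $G(4,4,4)$, a contradiction.

So there is a cut vertex $u$. Since $D$ is odd, \eqref{cut} shows that $\Delta-u$ consists of a vertex $p$ and an edge $ab$. It also shows that $pu$ and $ab$ are simple edges, and that $D(\{u,a,b\})=2$. As $\{u,a,b\}$ is not real, it is a triangle with $(\abs{g_{ua}}^2,\abs{g_{ub}}^2)=(1,1)$ or $(1,2)$, up to order. The first is the standard set. The second has $\sum d_i=14$, so $N\le51.5$ by \eqref{tr}.
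\end{proof}

The order of $F_4$ does not divide that of $G_{29}$. So this settles $G_{29}$.

\begin{lemma}\label{l33}
Let $\Delta$ be a basis generating $G_{33}$ that is not standard. Then $N(\Delta)\le52$, and $\Delta$ has at most one cut vertex. If it has one, that vertex has $d_i=8$, and at most two of the $d_i$ equal $5$.
\end{lemma}

\begin{proof}
Here $D=2$. If $r_i$ is not a cut vertex, then $d_i\in\{3,4,5\}$, and $\Delta-r_i$ is real when $d_i\ge4$. Let $u$ be a cut vertex. By \eqref{cut}, two components of $\Delta-u$ of size one would give $4\mid D$, and two of size two would give $3\mid D$. So $u$ carries exactly one pendant vertex $p$, and \eqref{cut} forces $(d_p,d_u)=(3,8)$. With two cut vertices, $\Delta$ would be $[1\,2\,2]$, since it must contain a cycle.

If $\sum d_i\le24$, then $N\le52$ by \eqref{tr}, and the last assertion holds. Suppose $\sum d_i\ge25$. Without a cut vertex, all $d_i$ are $5$. Then all proper subsets are real, so $\Delta$ is a chordless pentagon, which does not generate $G_{33}$.

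With one cut vertex, the three remaining minors are at least $4$. Then all triangles are real, so $\Delta$ is a square of holonomy $\omega^{\pm1}$ with a pendant vertex. Its minors are $3,8,5,5,4$. The characteristic polynomial of $2-\Gamma$ is $x^5-5x^3+5x$. So $N\le5/(2-2\cos\frac\pi{10})<52$.
\end{proof}

A basis generating a proper subgroup of $G_{33}$ has $N<34$. So this settles $G_{33}$.

\begin{topic}{\bf The group $G_{34}$:}
Let $\Delta$ be extremal. A basis generating a proper subgroup has $N<80$, so $\Delta$ generates $G_{34}$ and $D=1$. Since $N>194$, inequality \eqref{tr} gives $\sum d_i\ge35$. If $r_i$ is not a cut vertex, then $d_i\in\{2,3,4,6\}$, and $\Delta-r_i$ is real when $d_i\ge4$. Without a cut vertex, all $d_i$ would be $6$ and $\Delta$ would be a chordless hexagon, which does not generate $G_{34}$.

Let $u$ be a cut vertex. By \eqref{cut}, the components of $\Delta-u$ have coprime determinants. So their sizes are $(4,1)$ or $(3,2)$. In the second case, \eqref{cut} shows that $u$ and the small component generate $A_3$, while $u$ and the large component have determinant $3$. We are left with the following configurations.
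\begin{enumerate}
\item[(i)] A pendant vertex $p$ at a vertex $u$, with $(d_p,d_u)=(2,6)$.
\item[(ii)] A pendant vertex $p$ at a vertex $u$, with $(d_p,d_u)=(3,10)$.
\item[(iii)] A real triangle $u,v,x$ attached at $u$, with $(d_u,d_v,d_x)=(12,2,2)$.
\end{enumerate}
A chain of two vertices attached at $u$ ends in a configuration of type (i).

Suppose (i) occurs. Then $\Delta'=\Delta-p$ generates $G_{33}$. Use primes for its minors and its adjugate, so that $d'_u=3$. If $\Delta'$ is standard, then $u$ is the end of an arm, and $\Delta$ is standard. Suppose it is not. For $j\ne p$ we have $\abs{A_{pj}}=\abs{A'_{uj}}$. For $j\ne u$, the number $\abs{A'_{uj}}^2=3d'_j-2d'_{uj}$ is at most $16,7,4,3$ according as $d'_j=8,5,4,3$. By Lemma \ref{l33},
\[
\sum_j\abs{A_{pj}}\le2+3+\max(4+2\sqrt7+2,\ 4\sqrt7)<16.3.
\]
Decompose $w$ along the span of $\Delta'$ and the dual basis vector $\varpi_p$, which has norm $2$. This gives $N(\Delta)\le52+16.3^2/2<185$, a contradiction.

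Now suppose (i) does not occur. If (iii) occurs twice, then $\Delta$ is real. If it occurs once, the other three vertices contain at most one configuration (ii). Then
\[
\sum\sqrt{d_i}\le2\sqrt2+\sqrt{12}+\max(3\sqrt6,\ \sqrt3+\sqrt{10}+\sqrt6)<13.7,
\]
so $N<188$, a contradiction.

If (ii) occurs twice, at $(p,u)$ and $(p',u')$, then
\[
3=D(\Delta-p)=2D(\Delta-p-p')-D(\Delta-p-p'-u').
\]
The last set is a triple inside $\Delta-p'-u'$, which generates $A_4$. So its determinant is even, a contradiction.

Finally, let (ii) occur once. The other four minors have sum at least $22$, so each is $4$ or $6$. Then all cycles of length at most four are real, and $\Delta-p$ is a chordless pentagon. But then these minors are $6,6,4,4$, with sum $20$. This contradiction completes the proof of Proposition \ref{prim}. \qed
\end{topic}

\section{The group $G_{31}$}

\begin{topic}{\bf Frames:}
The $60$ roots of $G_{31}$ are the forms
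\[
\sqrt2x_j,\qquad x_j-i^cx_l,\qquad\tfrac1{\sqrt2}\sum_j\epsilon_jx_j\quad(\epsilon_j^4=1,\ \epsilon_1\epsilon_2\epsilon_3\epsilon_4=\pm1).
\]
The first two kinds generate $G(4,2,4)$. There is a surjection $G_{31}\to S_6$, with kernel of order $64$, that takes reflections to transpositions \cite[Ch.~8]{LT}. It is obtained from the standard presentation by making the three generators of the circular relation commute. The four roots over a transposition form an orthogonal {\it frame}, and the diagonal roots form one such frame.

So each root determines an edge of the complete graph $K_6$. Since the kernel is a $2$-group, two roots have $\abs{\ip r{r'}}=1$ exactly when their edges have one vertex in common. A generating set contains five roots whose edges form a spanning tree.
\end{topic}

\begin{topic}{\bf The standard set:}\label{std31}
Consider five roots $r_1,\dots,r_5$ whose edges form a path, in this order. Suppose that $r_1,r_3,r_5$ span a plane, and that $r_1\perp r_4$, $r_2\perp r_4$, $r_2\perp r_5$. Choose coordinates with $r_1=\sqrt2x_1$. Then $r_3$ and $r_5$ involve the same two coordinates, say $x_1,x_2$, and $r_4$ involves $x_2$ and a third coordinate. Up to $G$ and complex conjugation, the roots are
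\begin{equation}\label{nf}
\sqrt2x_1,\quad\tfrac1{\sqrt2}(x_1+x_2+x_3-x_4),\quad x_2-ix_1,\quad x_3-x_2,\quad x_2-x_1.
\end{equation}
The conditions are unchanged if the order of the five roots is reversed.

The standard set satisfies these conditions. All of them except coplanarity are read off from the Coxeter relations in \cite{BM}. The reflections $s_1,s_3,s_5$ satisfy $s_1s_3s_5=s_3s_5s_1=s_5s_1s_3$. They do not all commute, since $G_{31}$ is not a quotient of $S_6$. Say $s_3$ and $s_5$ do not. As $s_1$ commutes with $s_3s_5$, its root is in their plane or orthogonal to it. In the second case, the relation would make $s_3$ and $s_5$ commute.

Put $b=(1+\sqrt3)/2$ and $y=x_1+x_2+x_3$. The vector with
\[
x_1=1/\sqrt2,\quad x_2=be^{i\pi/4},\quad x_3=(b+1)e^{i\pi/4},\quad x_4=(1+\sqrt2/\abs y)\,y
\]
satisfies the five constraints. It has $\abs y^2=18.16\ldots$ and $\abs w^2=40.17\ldots$.
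\end{topic}

\begin{proposition}\label{p31}
For $G_{31}$, the simple roots form a standard set, and (a) and (b) hold.
\end{proposition}

\begin{proof}
Let $w$ be a Weyl vector, so that $\abs w^2>40$. Let $\Delta\subseteq S(w)$ be any five roots forming a spanning tree. Every basis contained in $\Delta$ has $N>40$.

{\bf Step 1: the shape of the tree.} Deleting a leaf edge leaves four reflections generating a group with quotient $S_5$. By the classification, this group is $A_4$ or $G_{29}$. So the four roots form a basis, and by Lemma \ref{l29} its graph has a pendant vertex. This excludes the star with five edges.

Suppose the tree has a central edge with two leaf edges $a,a'$ at one end and two leaf edges $c,c'$ at the other. The pendant condition makes $c,c'$ orthogonal to $a,a'$. These four roots then form a basis of type $A_2\times A_2$, with $N=4$, a contradiction.

Each of the other four trees on six vertices has an edge $r$ whose removal leaves a single edge $a$ and a tree $T$ on four vertices.

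{\bf Step 2: $\Delta$ is standard.} Choose coordinates with $a=\sqrt2x_1$. Then $T$ consists of three independent forms $x_j-i^cx_l$ from different frames, with connected coordinate graph. The root $r$ is of the third kind. If $T+a$ were a basis, it would generate a subgroup of $G(4,2,4)$ and have $N<27$. So $T$ involves just three coordinates, one of which is $x_1$. Call them $x_1,x_2,x_3$. With $y=\epsilon_1x_1+x_2+\epsilon_3x_3$ for suitable $\epsilon_1,\epsilon_3$, the root $r$ gives
\[
\abs w^2\le\abs{x_1}^2+\abs{x_2}^2+\abs{x_3}^2+(\sqrt2+\abs y)^2.
\]
If $\abs{x_2}$ and $\abs{x_3}$ are both at most $1+1/\sqrt2$, this is less than $37$. By \eqref{loop}, this covers every coordinate graph except one, up to exchanging $x_2$ and $x_3$. In that one, we may take
\[
T=\{x_2-x_1,\ x_2-ix_1,\ x_3-x_2\}.
\]
Now \eqref{double} gives $\abs{x_2}\le b$, so $\abs{x_3}\le b+1$. The first three terms above have sum less than $7.97$, and so $\abs y>4.24$.

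If $\epsilon_3\ne1$, then $\abs y\le1/\sqrt2+\sqrt2b+1<3.7$. If $\epsilon_3=1$ and $\epsilon_1\in\{-1,-i\}$, then $\abs y\le1+\abs{x_3}<3.4$. So $\epsilon_3=1$ and $\epsilon_1\in\{1,i\}$. In both cases $\Delta$ satisfies the conditions of \ref{std31}.

Write $\Delta$ in the form \eqref{nf}. The bounds just obtained give $\abs{x_2}>1$, $\abs{x_3}>2$ and $\abs{x_4}>5$.

{\bf Step 3: equidistance and uniqueness.} By convexity, the roots of $\Delta$ with $\abs{\ip rw}=1$ span $V$. So they include $r_2$, $r_4$ and at least two of $r_1,r_3,r_5$.

Given $x_1$ and $x_2$, the optimal $x_4$ is $(1+\sqrt2/\abs y)y$. The unit vector $z=x_3-x_2$ maximizes
\[
\abs{x_2+z}^2+(\sqrt2+\abs{x_1+2x_2+z})^2.
\]
So $z$ lies in the real cone $C\subset\CC$ spanned by $x_2$ and $x_1+2x_2$. Hence so do $x_3$ and $x_4$. Every vector of $C$ makes an angle less than $21^\circ$ with $x_2$. On this arc the displayed function is strictly concave in $\arg z$, so $z$ is unique.

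Suppose one constraint is slack. Reversing the order if necessary, we have $\abs{x_1}=1/\sqrt2$, and $\abs{x_2-\epsilon x_1}=1$ for exactly one $\epsilon\in\{1,i\}$. Adding $(0,t,t,2t)$ to $w$ does not change $r_1,r_2,r_4$. So $x_2+x_3+2x_4\in C$ must be a positive multiple of $x_2-\epsilon x_1$. But the angle between $x_2-\epsilon x_1$ and $x_2$ has cosine
\[
\frac{\abs{x_2}^2+1/2}{2\abs{x_2}}\le\frac{\sqrt3}2,
\]
so it is at least $30^\circ$. This is a contradiction.

So all five constraints are equalities. Taking $x_1=1/\sqrt2$, we get $x_2=be^{i\pi/4}$, and $w$ is determined.

{\bf Step 4: $S(w)=\Delta$.} The values of $x_1,x_2$, the bounds on $\abs{x_3},\abs{x_4}$, and \eqref{loop} exclude every other root of the first two kinds. A root $r'\in S(w)$ of the third kind can replace $r_2$ in Step 2. So $\sqrt2r'$ is $x_1+x_2+x_3\pm x_4$ or $ix_1+x_2+x_3\pm ix_4$. If $r'\ne r_2$, subtracting $r_2$ gives $\abs{x_4}<3$, a contradiction.
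\end{proof}

\section{The braid groups}

\begin{topic}{\bf Rank two:}\label{b2}
Keep the notation of \ref{rank2}. Let $\beta$ be the central element of $\Br(G)$ given by the path of scalars from $1$ to $e^{2\pi i/\abs{Z(G)}}$. Then $\Pi=\Br(G)/\langle\beta\rangle$ is the orbifold fundamental group of $\PP(X)/G$. It is generated by loops $a,b,c$ around $P,Q,R$, with $abc=1$. For each type that is not a mirror, there is also the corresponding relation $a^2=1$, $b^3=1$ or $c^q=1$.

The homomorphism $\Br(G)\to\ZZ$ taking braid reflections to $1$ is positive on $\beta$. So a homogeneous relation among braid reflections holds as soon as it holds in $\Pi$. The mirrors found in \ref{rank2} have braid reflections with the following images in $\Pi$.

\smallskip
For $G_7,G_{11},G_{19}$ the images are $a,b,c$, and $abc=bca=cab$.

For $G_{15}$ they are $(s,t,u)=(a,b,c^2)$. They satisfy $stu=ust$ and $tusts=ustst=1$.

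For the eight Shephard groups with two types, they are two of $a,b,c$, say $x,y$. They satisfy $(xy)^p=(yx)^p=1$, where $p$ is the order attached to the third type.

For $G_4,G_8,G_{16},G_{20}$ they are $x$ and $axa$, where $x$ is $b$ or $c$. The element $xa$ has odd order $p$, and both alternating words of length $p$ equal $a$.

For $G_{12},G_{22}$ they are $a$, $bab^{-1}$, $b^2ab^{-2}$. The three cyclic words of length $q$ all equal $b^{-q}$.

For $G_{13}$ they are $(s,t,u)=(c^2,a,cac^{-1})$. They satisfy $tust=ustu=c^{-1}$ and $stust=ustus=c$.

\smallskip
These are the relations listed in \cite{BMR}. The formulas also show that the images generate $\Pi$. So the subgroup generated by our braid reflections, together with the central element $\beta$, generates $\Br(G)$. That subgroup is therefore normal. It contains a braid reflection for each orbit of mirrors, so it is all of $\Br(G)$. In particular, the mirrors found in \ref{rank2} generate $G$.

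We obtain a surjection onto $\Br(G)$ from the group with the listed presentation, which is itself isomorphic to $\Br(G)$ by \ref{quoted}. Now $\Br(G)$ is finitely generated and virtually a product of a free group and $\ZZ$. So it is residually finite, hence Hopfian, and the surjection is an isomorphism.
\end{topic}

\begin{topic}{\bf The group $G_{29}$:}\label{b29}
By \cite{BM,Be}, $\Br(G_{29})$ is presented on braid reflections $s,t,u,v$ by
\begin{gather*}
sts=tst,\quad tut=utu,\quad uvu=vuv,\quad su=us,\quad sv=vs,\\
tvtv=vtvt,\quad utvutv=tvutvu.
\end{gather*}
Put $a=t$, $b=u$ and $c=u^{-1}vu$. By \cite[Lemma 4.4(b)]{Ba}, the last relation says that $a$ and $c$ braid. So the relations other than $tvtv=vtvt$ are the Artin relations of the triangle $a,b,c$, with $s$ joined to $a$. Using them, one finds
\[
tvtv\cdot bacb=abcabcab,\qquad vtvt\cdot bacb=bcabcabc.
\]
This gives the presentation in Table \ref{tab}.
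\end{topic}

\begin{topic}{\bf The polygon:}\label{bring}
Let $G=G(e,e,n)$ with $n\ge3$. The map $(x_j)\mapsto\{x_j^e\}$ sends the Weyl vector of \ref{gmm} to a regular $n$-gon in $\CC^*$. The half twists $a_j$, $j\in\ZZ/n$, along its sides correspond to braid reflections in the simple mirrors.

By \cite{KP}, the $n$-strand braid group of $\CC^*$ is $\mathcal A\rtimes\langle\gamma\rangle$. Here $\mathcal A$ is the Artin group of the $n$-gon on the $a_j$, and $\gamma a_j\gamma^{-1}=a_{j+1}$. Moreover $\gamma=t\,a_1\cdots a_{n-1}$, where $t$ moves one point once around $0$.

Remove the coordinate hyperplanes from $X$. The quotient by $G$ is then the $e$-fold cover of the configuration space with group $\mathcal A\rtimes\langle\gamma^e\rangle$. Restoring the hyperplanes kills the conjugates of $t^e$ (compare \cite[\S3]{BMR}).

Let $W_j=a_ja_{j+1}\cdots$ have length $e(n-1)$. Then
\[
t^{-e}=(a_1\cdots a_{n-1}\gamma^{-1})^e=W_1\gamma^{-e}.
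\]
So the added relations are $\gamma^e=W_j$ for all $j$. Since $a_jW_{j+1}=W_ja_{j-e}$, the equality of the $W_j$ already implies that they act on $\mathcal A$ as $\gamma^e$ does. Eliminating $\gamma^e$ gives the presentation in Table \ref{tab}.
\end{topic}

\begin{proof}[Proof of Theorem \ref{main}]
The groups $G_4,\dots,G_{22}$ are treated in \ref{rank2} and \ref{b2}. For the others, (b) and (d) follow from Lemma \ref{exact} and Propositions \ref{real}, \ref{gmp}, \ref{gmm}, \ref{prim} and \ref{p31}. These propositions determine the simple roots up to a unitary or antiunitary map that respects the orders of the reflections. Such a map normalizes $G$, since the simple roots generate $G$. They also show that the simple roots determine $w$ up to a scalar. This proves (a).

For $G(e,e,n)$ with $e\ge4$ and $n\ge3$, part (c) is \ref{bring}. In the remaining cases, a map normalizing $G$ carries a standard set to the simple roots. If the map is unitary, it carries the standard generators of $\Br(G)$ to braid reflections in the simple mirrors. If it is antiunitary, it carries them to the inverses of such braid reflections, which reverses the relations. Now (c) follows from \ref{quoted} and \ref{b29}.
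\end{proof}

\end{document}
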